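\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi
\let\setminus=\smallsetminus
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\alabel{\upshape({\itshape \alph*\,})}

\begin{document}
\title[Ascending hypergraph paths]{Relative Tur\'an densities of ascending hypergraph paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $r$-uniform analogue of a theorem of Reiher, R\"odl, Sales, and Schacht on
ascending paths. For paths of any fixed length we determine the relative Tur\'an density up to an
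error of $r^{-3+o(1)}$. For length two the answer is exact when $r$ is odd, and the error
is less than $2^{-r}$ when $r$ is even.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordered graphs}
A graph or hypergraph is {\it ordered} if its vertex set carries a linear ordering, which
subgraphs are required to respect. Reiher, R\"odl, Sales, and Schacht~\cite{RRSS} asked what
proportion of the edges of an arbitrary ordered graph can be retained when all copies of a given
ordered graph have to be destroyed.

\begin{dfn}
The {\it relative Tur\'an density} $\rho(F)$ of an ordered $r$-uniform hypergraph~$F$ is the
maximum of all $\varsigma\in[0,1]$ such that each ordered $r$-uniform hypergraph~$H$ contains an
$F$-free subhypergraph with at least $\varsigma e(H)$ edges.
\end{dfn}

Their main theorem, whose case $k=2$ goes back to Arman, R\"odl, and Sales~\cite{ARS},
states that the ascending path $P_k$ with $k$ edges satisfies
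\begin{equation}\label{eq:graph}
	\rho(P_k)=\frac{k-1}{2k}\,.
\end{equation}
After further work by King et al.~\cite{KLOPWX}, the graph case was settled by Brada\v{c} et
al.~\cite{BGIJRVW}. They proved that it is always optimal to select the edges according to
independent random labels of the vertices, and that $\rho(F)$ is rational and computable for every
ordered graph $F$.

\subsection{Ordered hypergraphs}
For $k,r\ge2$ let $P^{(r)}_k$ be the {\it ascending $r$-uniform path} with vertex set $[k+r-1]$ and
edges $\{i,\dots,i+r-1\}$ for $i\in[k]$. Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHS} showed that
$\rho(P_2^{(r)})$ is at least $\frac12-\frac1{2r}$ for odd $r$ and at least $\frac12-\frac1r$ for
even $r$. The last problem in~\cite{RRSS} asks for the value of $\rho(P_2^{(r)})$ for all $r\ge3$,
and for the corresponding result on longer paths.

Throughout this article, $m$ denotes the least integer with $m\ge r$ and $m\equiv1\pmod k$, and
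\[
	\sigma=\frac{k-1}k\cdot\frac{m-1}m\,.
\]
Two short arguments, recalled in \S\ref{sec:cycles}, give
\begin{equation}\label{eq:easy}
	\frac{k-1}k\cdot\frac{r-1}r\le\rho(P_k^{(r)})\le\sigma\,.
\end{equation}
For fixed $k$ and $r\not\equiv1\pmod k$ these bounds differ by $\Theta(r^{-2})$.
By~\eqref{eq:graph} the lower one is the truth for $r=2$. Our main result shows that for large
$r$ it is the upper one that describes the density.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $k,r\ge2$ we have
\[
	\sigma-\frac{Ck^6(\log m)^2}{m^3}\le\rho(P_k^{(r)})\le\sigma\,.
\]
The upper bound is attained if and only if $r\equiv1\pmod k$.
\end{thm}

So for fixed $k$ the density is almost constant on blocks of $k$ consecutive values of $r$, and it
rises by about $(k-1)/r^2$ between two blocks. For paths of length two we can be much more precise.

\begin{thm}\label{thm:two}
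If $r\ge3$ is odd, then $\rho(P_2^{(r)})=\frac{r-1}{2r}$. If $r\ge2$ is even, then
\[
	(1-2^{-r})\,\frac r{2r+2}\le\rho(P_2^{(r)})<\frac r{2r+2}\,.
\]
\end{thm}

In particular $\rho(P_2^{(3)})=\frac13$, as suggested in~\cite{RRSS}. An exponentially small error
persists whenever $k$ divides $r$. On the other hand, for infinitely many such $r$ the error is at
least $\exp(-O(r\log r))$.

\begin{thm}\label{thm:error}
Let $k,r\ge2$.
\begin{enumerate}[label=\alabel]
\item\label{it:a} If $k$ divides $r$, then
	$\rho(P_k^{(r)})\ge\sigma-\exp\bigl(-\frac{r-k+1}{\mathrm ek}\bigr)$.
\item\label{it:b} If $m$ is a prime and $m>r$, then
	$\rho(P_k^{(r)})\le\sigma-\frac{(m-1)!}{(2m-1)!}$.
\end{enumerate}
\end{thm}

In \S\ref{sec:windows} we identify $\rho(P_k^{(r)})$ with an extremal quantity for sequences of
independent random variables, which has a history of its own. For $k=2$ it is the constant
$\lambda_{r-1}$ of Trotter and Winkler~\cite{TW}. They proved $\lambda_1=\frac14$,
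$\lambda_2=\frac13$, and $\lambda_{r-1}\ge\frac{r-1}{2r}$, and they showed that the sequence is
strictly increasing. Majer and Novaga~\cite{MN12} found a variational formula for these constants,
considered longer paths as well, and proved $\lambda_{r-1}=\frac{r-1}{2r}$ for odd $r$. Given
the identification, the odd case and the strict inequality in Theorem~\ref{thm:two} follow from these
works. For even $r$ the general estimates remained $\Theta(r^{-2})$ apart (see~\cite{MN26} for a recent
account), with better lower bounds in small cases, such as $\frac38$ for $r=4$ and
$\frac{27}{64}$ for $r=6$ (see~\cites{ARS,TW}). These two numbers, and the value $\frac14$ for
$r=2$, are the first instances of the lower bound in Theorem~\ref{thm:two}.

Similar questions arise in the theory of sampling from strings. There the argument for the upper
bound in~\eqref{eq:easy} was given by Kille et al.~\cite{KGMLT}, and the mod-minimizer of Groot
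Koerkamp and Pibiri~\cite{GP} matches it when $r\equiv1\pmod k$. We therefore claim no novelty for
the ideas behind~\eqref{eq:easy}. Our main contributions are the lower bounds in the three theorems
above, which are proved in \S\ref{sec:anchors} and \S\ref{sec:markers}, and
Theorem~\ref{thm:error}\ref{it:b}, which is proved in \S\ref{sec:cycles}.

\section{Sliding windows}\label{sec:windows}

Let $\Omega$ be a probability space, whose elements we call {\it letters}. A measurable set
$A\subseteq\Omega^r$ is {\it admissible} if no word of length $k+r-1$ has all its $k$ subwords of $r$
consecutive letters in~$A$. Label the vertices of an ordered hypergraph with independent random
letters and keep the edges whose labels, read from left to right, form a word in $A$. The result is
$P_k^{(r)}$-free, whence
\begin{equation}\label{eq:adm}
	\rho(P_k^{(r)})\ge\PP(A)\quad\text{for every admissible set $A$.}
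\end{equation}
A {\it rule of length $n$} is a measurable map $f\colon\Omega^n\to[k]$, where $\Omega$ is any
probability space. For independent random letters $X_1,X_2,\dots$ we put
\[
	\alpha(f)=\PP\bigl(f(X_1,\dots,X_n)<f(X_2,\dots,X_{n+1})\bigr)\,.
\]
Adding an argument that is ignored does not change $\alpha(f)$.

\begin{prop}\label{prop:rules}
The density $\rho(P_k^{(r)})$ is the supremum of $\alpha(f)$ over all rules $f$ of length $r-1$.
\end{prop}

The passage from Ramsey's theorem to such a formula follows~\cite{TW} and~\cite{MN12}. We write
$V^{(d)}$ for the set of $d$-element subsets of $V$. A random family $(Y_S)_{S\in\NN^{(d)}}$ is
{\it contractable} if $(Y_{\tau(S)})_S$ has the same distribution as $(Y_S)_S$ for every strictly
increasing map $\tau\colon\NN\to\NN$. For $S=\{s_1<\dots<s_d\}$ and $J\subseteq[d]$ set
$S_J=\{s_j\colon j\in J\}$. We need the following result (see~\cite{Ka}*{Theorem~7.15}).

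\begin{thm}[Kallenberg]\label{thm:kall}
For every contractable family $(Y_S)_{S\in\NN^{(d)}}$ with values in~$[k]$ there is a Borel function
$\phi\colon[0,1]^{2^d}\to[k]$ such that the family has the same distribution as
$\bigl(\phi((\xi_{S_J})_{J\subseteq[d]})\bigr)_{S\in\NN^{(d)}}$. Here the $\xi_T$, indexed by the finite
sets $T$ of integers, are independent and uniformly distributed in $[0,1]$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
Write $\rho=\rho(P_k^{(r)})$. For a rule $f$ of length $r-1$ the event defining $\alpha(f)$ is
admissible, so $\rho\ge\alpha(f)$ by~\eqref{eq:adm}. It remains to find a rule with
$\alpha(f)\ge\rho$.

By a {\it colouring} of an ordered set $V$ we mean a map $g\colon V^{(r-1)}\to[k]$. A set $e\in V^{(r)}$
is an {\it ascent} of $g$ if $g(e\setminus\{\max e\})<g(e\setminus\{\min e\})$. All edges of a
$P_k^{(r)}$-free hypergraph are ascents of a common colouring: let $g(S)-1$ be the largest
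number of edges in an ascending path whose last $r-1$ vertices form $S$.

Fix $n\ge r$ and a probability distribution $w$ on $[n]^{(r)}$. Let $\mu$ be the largest total weight
of the ascents of a colouring of $[n]$. We claim that $\mu\ge\rho$. Take consecutive intervals
$I_1,\dots,I_n$ of a large size $M$. For every $e\in[n]^{(r)}$ let each of the $M^r$ sets consisting of
one vertex from every $I_i$ with $i\in e$ be an edge of a random hypergraph $H$ with probability
$w(e)$, independently. Consider a colouring of $V(H)$. Averaging over its restrictions to the
transversals of $I_1,\dots,I_n$ shows that the expected number of edges of $H$ which are ascents is at
most $\mu M^r$. By Hoeffding's inequality, the probability that this number exceeds
$(\mu+\eps)M^r$ is at most $\exp(-2\eps^2M^r/n^r)$, while there are at most $k^{(nM)^{r-1}}$
colourings. So for every $\eps>0$ and large $M$ there is a hypergraph $H$ with $e(H)\ge(1-\eps)M^r$
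whose $P_k^{(r)}$-free subhypergraphs have at most $(\mu+\eps)M^r$ edges. This proves the claim.

By the minimax theorem there is, for every $n$, a random colouring of $[n]$ for which each $r$-set
is an ascent with probability at least $\rho$. Given $\ell$, Ramsey's theorem yields for large $n$ an
$\ell$-set $L\subseteq[n]$ with the following property. For every $j\le\ell$, the random colourings
induced on any two $j$-subsets of $L$, both identified with $[j]$ in increasing order, have total
variation distance at most $1/\ell$. Identify $L$ with $[\ell]$ and let $\ell$ tend to infinity along a
subsequence on which all finite-dimensional distributions converge. The limit is a contractable
colouring $Y$ of $\NN$ with
\[
	\PP\bigl(Y_{\{1,\dots,r-1\}}<Y_{\{2,\dots,r\}}\bigr)\ge\rho\,.
\]
Represent $Y$ as in Theorem~\ref{thm:kall} and fix a value of $\xi_\varnothing$ for which this
inequality holds conditionally. For $i\in\NN$ let $X_i$ be the vector of all variables
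$\xi_{\{i\}\cup\{i-j\colon j\in J\}}$ with $J\subseteq[r-2]$. These vectors are independent and
identically distributed, and there is a rule $f$ such that
$Y_{\{i+1,\dots,i+r-1\}}=f(X_{i+1},\dots,X_{i+r-1})$ for all $i\ge0$. It satisfies $\alpha(f)\ge\rho$.
\end{proof}

\section{Cycles}\label{sec:cycles}

We evaluate rules on cyclic words of length $m$. From now on we identify $[k]$ with $\ZZ_k$, and the
symbol $\equiv$ refers to the modulus $k$. Consider a map $F\colon\ZZ_m\to[k]$. We say that $F$
{\it ascends} at $t$ if $F(t)<F(t+1)$. Its {\it jump} at $t$ is the number $j(t)\in\{0,\dots,k-1\}$ with
$j(t)\equiv F(t+1)-F(t)-1$, and its {\it excess} is
\[
	\Delta(F)=\frac1k\Bigl(\sum_{t\in\ZZ_m}j(t)-(k-1)\Bigr)\,.
\]

\begin{lemma}\label{lem:excess}
The excess $\Delta(F)$ is a nonnegative integer, and $F$ ascends at exactly $m\sigma-\Delta(F)$
places. Consequently, if $f$ is a rule of length $n<m$, the letters $(X_t)_{t\in\ZZ_m}$ are independent,
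and $F(t)=f(X_{t+1},\dots,X_{t+n})$, then
\begin{equation}\label{eq:excess}
	\alpha(f)=\sigma-\frac{\EE\Delta(F)}m\,.
\end{equation}
\end{lemma}

\begin{proof}
The difference $F(t+1)-F(t)$ equals $1+j(t)$ if $F$ ascends at $t$, and $1+j(t)-k$ otherwise. Summing
over $t$ we see that $F$ fails to ascend at exactly $(m+\sum_tj(t))/k$ places. Since $m\equiv1$, the
nonnegative integer $\sum_tj(t)$ is congruent to $k-1$, and the first two assertions follow. For the last one
note that, owing to $n+1\le m$, the map $F$ ascends at each $t$ with probability $\alpha(f)$.
\end{proof}

Together with Proposition~\ref{prop:rules} this gives the upper bound in~\eqref{eq:easy}.

For the lower bound in~\eqref{eq:easy}, let the letters be uniformly random pairs
$(x,z)\in[0,1]\times\ZZ_k$. Let the value of a word of length $r-1$ be $z_i-i$, where $i$ is the position of
the largest $x_i$. With probability $(r-2)/r$ two consecutive windows have their maximum at the same
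letter. In this case the first value is uniformly distributed and the second one exceeds it by one
modulo~$k$. Otherwise the two values are independent and uniformly distributed. Thus
\[
	\alpha(f)=\frac{r-2}r\cdot\frac{k-1}k+\frac2r\cdot\frac{k-1}{2k}=\frac{k-1}k\cdot\frac{r-1}r\,.
\]
In particular, $\rho(P_k^{(r)})=\sigma$ if $r\equiv1$. The converse of this statement and
Theorem~\ref{thm:error}\ref{it:b} form the next lemma. Its first part uses Ramsey's theorem in the same
way as Alon and Feldheim~\cite{AF}.

\begin{lemma}\label{lem:strict}
If $m>r$, then $\rho(P_k^{(r)})<\sigma$. If, in addition, $m$ is a prime, then
$\rho(P_k^{(r)})\le\sigma-\frac{(m-1)!}{(2m-1)!}$.
\end{lemma}

\begin{proof}
Let $f$ be a rule of length $r-1$, let $Z_1,\dots,Z_q$ be independent letters, where $q\ge m$, and let
$W$ be the set of injective maps $\ZZ_m\to[q]$. For every $w\in W$ the map
$F_w(t)=f(Z_{w(t+1)},\dots,Z_{w(t+r-1)})$ has the same distribution as the map $F$
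in~\eqref{eq:excess}. So if for every outcome at least $B$ of the maps $w$ satisfy $\Delta(F_w)\ge1$, then
$\alpha(f)\le\sigma-B/(m|W|)$.

First take $q=q(k,r)$ so large that every $k$-colouring of $[q]^{(r-1)}$ has a monochromatic set of size
$r+1$. Colour $\{i_1<\dots<i_{r-1}\}$ with $f(Z_{i_1},\dots,Z_{i_{r-1}})$. As $r+1\le m$, we obtain some
$w\in W$ with $F_w(0)=F_w(1)=F_w(2)$. This map has two jumps of size $k-1$, so its excess is positive.
Thus we may take $B=1$, and the resulting bound does not depend on $f$.

Now suppose that $m$ is a prime and take $q=2m-1$. Let $N$ count the pairs $(w,t)$ such that $F_w$
ascends at $t$. Whether $F_w$ ascends at $0$ depends only on $w(1),\dots,w(r)$, and these values can be
extended to a member of $W$ in $(q-r)\cdots(q-m+1)$ ways. The last factor is~$m$. As all $t\in\ZZ_m$
contribute equally, $m^2$ divides $N$. If every $F_w$ had excess zero, we would have
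\[
	N=m\sigma\cdot|W|=m\sigma\cdot m(m+1)\cdots(2m-1)\,.
\]
But $m\sigma$ is an integer between $1$ and $m-1$, so this number is not divisible by $m^2$. Hence
some $F_w$ has positive excess, and the same holds for all $m$ rotations of $w$. We may thus take
$B=m$, and $|W|=(2m-1)!/(m-1)!$ completes the proof.
\end{proof}

\section{Anchors}\label{sec:anchors}

In this section $k$ divides $r$, so that $m=r+1$ and $m\sigma=(k-1)r/k$. As in~\cite{GP}, we look at
the position modulo $k$ of the heaviest short subword of a window. The gain comes from admitting only
subwords that cannot overlap.

A letter consists of a {\it bit}, which equals $1$ with probability $1/k$, and an independent uniformly
distributed {\it weight} in $[0,1]$. An {\it anchor} in a linear or cyclic word is a block of $k$
consecutive letters whose bits are $1,0,\dots,0$. Its weight is the weight of its first letter. Evidently,
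distinct anchors are disjoint. In a word of length $r$ an anchor starts at one of the positions
$1,\dots,r-k+1$, the first and the last of which are congruent to~$1$.

Let $A$ be the set of words of length $r$ which contain an anchor and whose heaviest anchor starts at a
position $i\not\equiv1$. Ties are broken in favour of the leftmost anchor.

\begin{lemma}\label{lem:adm}
The set $A$ is admissible.
\end{lemma}

\begin{proof}
Suppose that a window is in $A$ and that its heaviest anchor starts at $i$. Then $i\ge2$, so this anchor
belongs to the next window as well. The heaviest anchor of that window starts either at $i-1$ or at
$r-k+1$, and in the second case the window is not in $A$. So for $k$ consecutive windows in $A$ the
positions would be $i,i-1,\dots,i-k+1$, one of which is congruent to $1$.
\end{proof}

Given a cyclic word $(X_t)_{t\in\ZZ_m}$, let the {\it window at $t$} be $(X_{t+1},\dots,X_{t+r})$. It
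omits only the letter $X_t$.

\begin{lemma}\label{lem:count}
Consider a cyclic word of length $m$ with distinct weights. If it has at least two anchors, then exactly
$m\sigma$ of its windows are in $A$. If it has precisely one anchor, then exactly $m\sigma-(k-1)$ of its
windows are in $A$, and $k$ of them contain no anchor.
\end{lemma}

\begin{proof}
There are $r-k+1$ windows containing the heaviest anchor, and it starts in them at the positions
$1,\dots,r-k+1$. Precisely $r/k$ of these positions are congruent to $1$. So the number of such windows
in $A$ is $r-k+1-r/k=m\sigma-(k-1)$.

Each of the remaining $k$ windows omits a letter of the heaviest anchor. If there is a second heaviest
anchor, then by disjointness all these windows contain it, and it is their heaviest anchor. It starts in them
at $k$ consecutive positions, so exactly $k-1$ of them are in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}\ref{it:a}]
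Let $a_n$ be the probability that a random word of length $n$ contains no anchor. By
Lemma~\ref{lem:count}, almost surely at least $m\sigma$ windows of a random cyclic word are in $A$ or
contain no anchor. Taking expectations we get $\PP(A)\ge\sigma-a_r$.

A given block of $k$ letters is an anchor with probability
$p=\frac1k(1-\frac1k)^{k-1}\ge\frac1{\mathrm ek}$. Since anchors do not overlap, we have
$a_n=a_{n-1}-pa_{n-k}\le(1-p)a_{n-1}$ for $n\ge k$. Therefore $a_r\le(1-p)^{r-k+1}$, and the result follows
from~\eqref{eq:adm} and Lemma~\ref{lem:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In view of \S\ref{sec:cycles}, only the lower bound for even $r$ remains. For $k=2$ the words without
anchors are those with a bit pattern $0^i1^{r-i}$. Let $A'$ arise from $A$ by adding all such words with
odd $i$.

We check that $A'$ is admissible. The heaviest anchor of a word in $A$ starts at one of the positions
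$2,4,\dots,r-2$, so it also lies in the preceding window and in the following one. By Lemma~\ref{lem:adm},
neither of them is in $A'$. Moreover, if a window has the pattern $0^i1^{r-i}$ with odd $i$, then
$1\le i<r$. The next window begins with exactly $i-1$ zeros, so it is not one of the added words.

If a cyclic word has precisely one anchor, then its bit pattern is $1^i0^j$ with $i,j\ge1$. Its two windows
without anchors have the patterns $0^j1^{i-1}$ and $0^{j-1}1^i$, and exactly one of them is in $A'$. Together
with Lemma~\ref{lem:count} this shows that every cyclic word with distinct weights and at least one anchor
has $m\sigma$ windows in $A'$. A cyclic word has no anchor only if all its $r+1$ bits are equal, which
happens with probability $2^{-r}$. Hence $\PP(A')\ge(1-2^{-r})\sigma$, where $\sigma=r/(2r+2)$.
\end{proof}

\section{Markers}\label{sec:markers}

It remains to prove the lower bound in Theorem~\ref{thm:main}. Since $r-1\ge m-k$, it suffices by
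Proposition~\ref{prop:rules} and Lemma~\ref{lem:excess} to find a rule of length $m-k$ with
\begin{equation}\label{eq:goal}
	\EE\Delta(F)=O\bigl(k^6(\log m)^2/m^2\bigr)\,.
\end{equation}
We may assume $m>10k^2$, for otherwise the theorem is trivial when $C$ is large.

The value $F(t)$ must now be computed without the $k$ letters at the positions $t-k+1,\dots,t$, which we
call {\it hidden at $t$}. A rule that simply follows the largest visible letter can incur an excess when the
two largest letters are close to each other, and this has probability of order $1/m$. We shall design a rule
that copes with two nearby large letters. To verify that an excess vanishes we use the following criterion.

\begin{lemma}\label{lem:level}
Suppose that there are an integer $\pi$ and a nondecreasing function
$\ell\colon\{-1,0,\dots,m-1\}\to\{0,\dots,k-1\}$ such that $F(t)\equiv t-\pi+\ell(t)$ for
$-1\le t\le m-1$. Then $\Delta(F)=0$.
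\end{lemma}

\begin{proof}
The jumps of $F$ are the increments of $\ell$, so their sum is at most $k-1$.
\end{proof}

\subsection{The rule}
Put $D=k(k-1)$ and define for integers $u\ge0$
\[
	y(u)=\bigl|\{i\in\{2,\dots,k\}\colon u>i(k-1)\}\bigr|\,.
\]
This function is nondecreasing, vanishes for $u\le k-1$, and equals $k-1$ for $u>D$. Its steps are placed
so that the following holds.

\begin{lemma}\label{lem:y}
Let $d\ge1$ and let $\lambda\in\{0,\dots,k-1\}$ satisfy $\lambda\equiv-d$. If $y(d)<\lambda$, then
$y(d+k-1)<\lambda$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ the inequality $y(u)<\lambda$ is equivalent to $u\le(\lambda+1)(k-1)$. So the number
$(\lambda+1)(k-1)-d$ is nonnegative. It is congruent to $-1$ and, therefore, at least $k-1$.
\end{proof}

For $c\in\ZZ_m$ define $N_c\colon\ZZ_m\to\ZZ_k$ by $N_c(c+u)\equiv u-1$ for $0\le u<m$. If $c$ and $t$ are
represented in $\{0,\dots,m-1\}$, this means
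\begin{equation}\label{eq:N}
	N_c(t)\equiv
	\begin{cases}
		t-c   & \text{if $t<c$,}\\
		t-c-1 & \text{if $t\ge c$.}
	\end{cases}
\end{equation}
The only nonzero jump of $N_c$ occurs at $c-1$.

Next we associate with every nonempty set $S\subseteq\ZZ_m$, whose elements have distinct weights, a
{\it pole} $\pi(S)\in S$ and a map $\Phi_S\colon\ZZ_m\to\ZZ_k$. Both will commute with rotations, so we may
assume that the heaviest element of $S$ is $0$, and we represent positions by $0,\dots,m-1$. Let $d$ be the
least element of $S\cap[1,D]$, or $d=0$ if there is none. Let $\lambda\in\{0,\dots,k-1\}$ satisfy
$\lambda\equiv-d$, and set
\[
	\pi(S)=
	\begin{cases}
		d & \text{if $\lambda>y(d)$,}\\
		0 & \text{otherwise.}
	\end{cases}
\]
Define $\gamma(S)\in\{0,\dots,k-1\}$ by $\gamma(S)\equiv-\pi(S\setminus\{0\})$, where the pole of
$S\setminus\{0\}$ is represented in $\{1,\dots,m-1\}$. If $S=\{0\}$, put $\gamma(S)=0$. Call an element of $S$
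{\it isolated} if no other element of $S$ is within cyclic distance $D$ of it. Finally, for $0\le t<m$ let
\[
	\Phi_S(t)\equiv
	\begin{cases}
		t+\max\{\gamma(S),y(t)\} & \text{if $0$ is isolated,}\\
		t+\gamma(S)              & \text{if $0$ is not isolated and $t<d$,}\\
		N_{\pi(S)}(t)            & \text{if $0$ is not isolated and $t\ge d$.}
	\end{cases}
\]
We take $\Phi_\varnothing$ to be constant. If $h$ is the heaviest element of $S$, then the pole $\pi(S)$ lies in
the cyclic interval $[h,h+D]$, it is determined by $h$ and $S\cap[h,h+D]$, and
\begin{equation}\label{eq:far}
	\Phi_S(t)=N_{\pi(S)}(t)\quad\text{for all }t\notin[h,h+D]\,.
\end{equation}

Let the letters $(X_t)_{t\in\ZZ_m}$ be independent and uniformly distributed in $[0,1]$. We disregard the
null event that two of them are equal. Put $p=5(\log m)/m<1$ and call a position $t$ a {\it marker} of
weight $X_t$ if $X_t>1-p$. From now on $S$ denotes the set of markers, and
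\[
	F(t)=\Phi_{S\setminus[t-k+1,t]}(t)\,.
\]
As the construction commutes with rotations, we have $F(t)=f(X_{t+1},\dots,X_{t+m-k})$ for a rule $f$ of
length $m-k$.

\subsection{The excess}
We start with a crude estimate.

\begin{lemma}\label{lem:crude}
If $S\ne\varnothing$, then $\Delta(F)\le k^2$.
\end{lemma}

\begin{proof}
Let $h$ be the heaviest marker. For $t\notin[h,h+D+k-1]$ no position in $[h,h+D]$ is hidden, so
$F(t)=N_{\pi(S)}(t)$ by~\eqref{eq:far}. Hence all nonzero jumps of $F$ occur in $[h-1,h+D+k-1]$. This
interval has $k^2+1$ elements.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $|S|\ge3$ and that at most one other marker is within cyclic distance $2D$ of the heaviest
marker $h$. Then $\Delta(F)=0$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is isolated, and rotate so that $h=0$. For $0\le t\le D$ no marker other than $0$ is
hidden. The heaviest element of $S\setminus\{0\}$ lies in $[D+1,m-D-1]$, so the pole of this set lies in
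$[D+1,m-1]$. By~\eqref{eq:far} and~\eqref{eq:N} we have $F(t)\equiv t+\gamma(S)$ for $0\le t<k$. For
$k\le t\le D$ we have $F(t)=\Phi_S(t)$, and for $D<t<m$ the marker $0$ is visible and $F(t)\equiv t+k-1$.
Altogether,
\[
	F(t)\equiv t+\max\{\gamma(S),y(t)\}\quad\text{for }0\le t<m\,.
\]
In particular, $F(-1)=F(m-1)\equiv-1$. So Lemma~\ref{lem:level} applies with $\pi=0$ and $\ell(-1)=0$.

Now suppose that $h$ is not isolated. After a rotation, $h$ and the marker close to it occupy the positions
$0$ and $d$ in some order, where $1\le d\le D$. The set $R=S\setminus\{0,d\}$ is nonempty and contained in
$[d+D+1,m-D-1]$. Thus $\pi(R)\in[d+D+1,m-1]$. Define $\lambda,\delta\in\{0,\dots,k-1\}$ by
$\lambda\equiv-d$ and $\delta\equiv-\pi(R)$. Call each of the markers $0$ and $d$ {\it strong} if it is heavier
than all elements of $R$, and {\it weak} otherwise. Of course, $h$ is strong.

For $0\le t<d+k$ no element of $R$ is hidden. If the heaviest visible marker belongs to $R$, then the
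visible markers have the pole $\pi(R)$, and~\eqref{eq:far} yields $F(t)\equiv t+\delta$. Keeping this in mind
we compute $F$ on three intervals.

\begin{enumerate}[label=\alabel]
\item\label{it:1} {\it For $0\le t<d$ we have $F(t)\equiv t+\lambda$ if $d$ is strong, and
	$F(t)\equiv t+\delta$ if $d$ is weak.}

	Indeed, for $t<k$ the visible markers form the set $R\cup\{d\}$. If $d$ is strong, it is the pole of this set
	and $F(t)=N_d(t)\equiv t+\lambda$. For $t\ge k$ all markers are visible. If $h=d$, then $\Phi_S=N_d$.
	If $h=0$, then $F(t)\equiv t+\gamma(S)$, where $\gamma(S)$ equals $\lambda$ or $\delta$ according as $d$ is
	strong or weak.

\item\label{it:2} {\it For $d\le t<d+k$ we have $F(t)\equiv t+\max\{\delta,y(t)\}$ if $0$ is strong, and
	$F(t)\equiv t+\delta$ if $0$ is weak.}

	Here $d$ is hidden. For $t<k$ the marker $0$ is hidden as well, and $y(t)=0$. For $t\ge k$ the visible markers
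	form the set $R\cup\{0\}$. If $0$ is strong, it is the heaviest element of this set, it is isolated there, and
	$\gamma(R\cup\{0\})=\delta$.

\item\label{it:3} {\it For $d+k\le t<m$ we have $F(t)\equiv t-\pi-1$, where $\pi=\pi(S)\in\{0,d\}$.}

	This is because both $0$ and $d$ are visible, whence $F(t)=N_\pi(t)$.
\end{enumerate}

For $-1\le t<m$ define $\ell(t)\in\{0,\dots,k-1\}$ by $F(t)\equiv t-\pi+\ell(t)$. By~\ref{it:3} we have
$\ell(t)=k-1$ for $t\ge d+k$, and $m\equiv1$ gives $\ell(-1)=0$. In view of Lemma~\ref{lem:level} it remains to
show that $\ell$ is nondecreasing on $[0,d+k-1]$.

If $\pi=0$, then $h=0$ and $\lambda\le y(d)$. In this case $\ell$ is constant and equal to $\lambda$ or $\delta$
on $[0,d-1]$, and it continues with the values $\max\{\delta,y(t)\}$. So it is nondecreasing.

If $\pi=d$, then $\ell(t)\equiv F(t)-t-\lambda$. We observe that a nondecreasing sequence in
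$\{0,\dots,k-1\}$ remains nondecreasing when $\lambda$ is subtracted modulo $k$, provided that its terms are
all less than $\lambda$ or all at least $\lambda$. By Lemma~\ref{lem:y}, the numbers $\max\{\delta,y(t)\}$
with $d\le t<d+k$ have this property. So~\ref{it:2} shows that $\ell$ is nondecreasing on $[d,d+k-1]$. If $d$ is
strong, then $\ell$ vanishes on $[0,d-1]$ by~\ref{it:1}, and we are done. If $d$ is weak, then $h=0$, and
$\pi=d$ means that $y(d)<\lambda$. Now Lemma~\ref{lem:y} implies $y(t)<\lambda$ for all $t<d+k$. Therefore the
observation applies to the entire sequence
\[
	\delta,\dots,\delta,\ \max\{\delta,y(d)\},\dots,\max\{\delta,y(d+k-1)\}\,,
\]
which by~\ref{it:1} and~\ref{it:2} lists the residues of $F(t)-t$ for $0\le t<d+k$.
\end{proof}

We can now verify~\eqref{eq:goal}. The choice of $p$ ensures that
\[
	\PP(|S|\le2)\le3(mp)^2(1-p)^{m-2}=O\bigl((\log m)^2/m^5\bigr)\,.
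\]
Conditionally on the position and the value of the largest letter, the other positions are markers
independently and with probability at most $p$. So the probability that two other markers are within
distance $2D$ of the heaviest one is at most $\binom{4D}2p^2\le8k^4p^2$. We always have $\Delta(F)\le m$ by
Lemma~\ref{lem:excess}. Hence Lemma~\ref{lem:crude} and Lemma~\ref{lem:good} yield
\[
	\EE\Delta(F)\le m\,\PP(|S|\le2)+8k^6p^2=O\bigl(k^6(\log m)^2/m^2\bigr)\,.
\]
This is~\eqref{eq:goal}, and Theorem~\ref{thm:main} is thereby proved.

\section{Concluding remarks}

We have not found the exact value of $\rho(P_k^{(r)})$ for any $r\ge3$ with $r\not\equiv1\pmod k$.
Lemma~\ref{lem:strict} shows that the natural candidate $\sigma$ is never correct in this range. The lower
bound in Theorem~\ref{thm:two} is not always sharp either. Indeed, by Proposition~\ref{prop:rules} the results of
Flin et al.~\cite{FRSSY} on two-colouring cycles translate into
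\[
	0.37941<\rho(P_2^{(4)})\le0.380605\,.
\]
It therefore seems reasonable to ask for the order of magnitude of $\sigma-\rho(P_k^{(r)})$. For $k=2$ and
prime $r+1$ we have located this difference between $(2r+2)^{-r-1}$ and $2^{-r-1}$.

\begin{prob}
Is there a constant $c>0$ such that $\rho(P_2^{(r)})\le\frac r{2r+2}-c^r$ holds for all even $r$?
\end{prob}

In the residue classes not covered by \S\ref{sec:anchors}, the error term stems from three markers lying
close together. We do not know whether a better rule can handle all such clusters.

\begin{prob}
Let $k\ge3$ be fixed. Does $\sigma-\rho(P_k^{(r)})$ decay faster than every power of $r$ when
$r\not\equiv0,1\pmod k$?
\end{prob}

Finally, the error term in Theorem~\ref{thm:main} is useful only when $r$ is large compared with~$k$. The
opposite regime is open already for triple systems.

\begin{prob}
Determine $\rho(P_k^{(3)})$ for $k\ge3$.
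\end{prob}

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and O.~N.~Feldheim, \emph{A note on general sliding window processes},
Electron. Commun. Probab. \textbf{19} (2014), no.~66.

\bibitem{ARS} A.~Arman, V.~R\"odl, and M.~Sales, \emph{Independent sets in subgraphs of the shift graph},
Electron. J. Combin. \textbf{29} (2022).

\bibitem{BGIJRVW} D.~Brada\v{c}, L.~Gishboliner, F.~Illingworth, O.~Janzer, A.~Ranganathan, L.~Versteegen, and
E.~Williams, \emph{Palettes determine relative Tur\'an densities for ordered graphs}, arXiv:2511.21571.

\bibitem{EHS} P.~Erd\H{o}s, A.~Hajnal, and E.~Szemer\'edi, \emph{On almost bipartite large chromatic graphs},
Theory and practice of combinatorics, North-Holland, 1982, pp.~117--123.

\bibitem{FRSSY} M.~Flin, A.~Raevskaya, R.~Stimpert, J.~Suomela, and Q.~Yang,
\emph{2-coloring cycles in one round}, arXiv:2603.04235.

\bibitem{GP} R.~Groot Koerkamp and G.~E.~Pibiri, \emph{The mod-minimizer: a simple and efficient sampling
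algorithm for long $k$-mers}, Proceedings of WABI 2024.

\bibitem{Ka} O.~Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer, New York, 2005.

\bibitem{KGMLT} B.~Kille, R.~Groot Koerkamp, D.~McAdams, A.~Liu, and T.~J.~Treangen, \emph{A near-tight lower
bound on the density of forward sampling schemes}, Bioinformatics \textbf{41} (2025).

\bibitem{KLOPWX} D.~King, B.~Lidick\'y, M.~Ouyang, F.~Pfender, R.~Wang, and Z.~Xiang,
\emph{On relative ordered Tur\'an density}, arXiv:2508.05515.

\bibitem{MN12} P.~Majer and M.~Novaga, \emph{Monotone paths in random hypergraphs},
Electron. J. Combin. \textbf{19} (2012); arXiv:0906.1689.

\bibitem{MN26} P.~Majer and M.~Novaga, \emph{On the independence number of de Bruijn graphs}, arXiv:2604.14671.

\bibitem{RRSS} Chr.~Reiher, V.~R\"odl, M.~Sales, and M.~Schacht,
\emph{Relative Tur\'an densities of ordered graphs}, arXiv:2501.06853.

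\bibitem{TW} W.~T.~Trotter and P.~Winkler, \emph{Ramsey theory and sequences of random variables},
Combin. Probab. Comput. \textbf{7} (1998), 221--238.

\end{thebibliography}

\end{document}
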